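# Serre–Tate discs and $p$-adic $L$-functions for unitary Friedberg–Jacquet periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short construction of Graham's anticyclotomic $p$-adic $L$-functions for unitary Friedberg–Jacquet periods, for a single automorphic representation and in Coleman families. It uses no theory of nearly overconvergent forms. The Maass–Shimura operators normal to the small Shimura variety are integrated to a family of discs, which overconverges because sections of finite étale covers do. The multiplier at $p$ comes from a Gauss sum in the local representation. We also supply a CM period which is missing from the original statements.

## 1. Introduction

The anticyclotomic $p$-adic $L$-function of a modular form [BDP, CH] has a simple geometric source. The residue disc of an ordinary CM point is a formal torus, so the restriction of the form to it is the Amice transform of a measure. The Taylor coefficients at roots of unity are values of Maass–Shimura derivatives at CM points of $p$-power conductor, and their weighted sums are toric periods.

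Graham [G2], extending [G1], proved an analogue for $\mathrm U(n)\times\mathrm U(n)\subset\mathrm U(2n)$. The modular form becomes a coherent cohomology class of degree $n-1$, which varies in families by the higher Coleman theory of Boxer–Pilloni [BP]. Beyond this input, his proof has three long parts:

- a theory of sheaves of nearly overconvergent forms, based on integral models at deep Iwahori level;
- the $p$-adic iteration of differential operators on these sheaves, by the Banach space estimates of [GPR];
- relations between Frobenius, Hecke operators and $p$-depletion on cohomology with support, which give the multiplier at $p$.

Graham, van Hoften and Howe [GHH] have since generalised the iteration theorem and removed one step of its proof, keeping the same strategy. We show that all three parts can be avoided by carrying over the picture of a formal torus.

### 1.1. Statement of the main results

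Let $F=EF^+$, with $E$ imaginary quadratic and $F^+\ne\mathbb Q$ totally real. Fix a CM type $\Psi$, an element $\tau_0\in\Psi$, an odd prime $p$ totally split in $F$, and an identification $\mathbb C\cong\overline{\mathbb Q}_p$. In tuples indexed by $\Psi$, the subscript $0$ stands for $\tau_0$.

Let $n\ge2$ and let $W=W_1\oplus W_2$ be an orthogonal sum of $n$-dimensional Hermitian spaces. We assume that $W_1$ has signature $(1,n-1)$ at $\tau_0$ and that all other signatures are $(0,n)$. Consider the following groups over $\mathbb Q$:
$$G=\mathrm U(W),\qquad H=\mathrm U(W_1)\times\mathrm U(W_2),\qquad \mathbf U=\mathrm U(1),\qquad \nu=\det h_2/\det h_1\colon H\to\mathbf U .$$
Over $\mathbb Q_p$ we have $G=\prod_{\tau}\mathrm{GL}_{2n}$ and $\mathbf U=\prod_\tau\mathbb G_m$.

Through $z\mapsto\bar z/z$, anticyclotomic Hecke characters of $F$ are characters $\chi$ of $\mathbf U(\mathbb Q)\backslash\mathbf U(\mathbb A)$. The anticyclotomic Galois group $\mathrm{Gal}(F_{p^\infty}/F)$ is $\Gamma=\mathbf U(\mathbb Q)\backslash\mathbf U(\mathbb A_f)/C^p$ for a tame level $C^p$, and we allow any $C^p$. Write $\chi_\tau$ for the components of $\chi$ on $\mathbf U(\mathbb Q_p)$. If $\chi_\infty(z)=z^\ell=\prod z_\tau^{\ell_\tau}$, the $p$-adic avatar of $\chi$ is $\hat\chi(t)=\chi(t)t_p^\ell$.

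Let $\pi$ be an automorphic representation of $G(\mathbb A)$, unramified outside a finite set $S\not\ni p$. Assume that $\pi_\infty$ is the discrete series of Harish-Chandra parameter $w_n(\lambda+\rho)$, where $\lambda$ is dominant and self-dual and $w_n$ is the Kostant representative of length $n$. Fix $\phi=\phi_\infty\otimes\phi^p\otimes\phi_p\neq0$ as follows.

- $\phi_\infty$ lies in the minimal $K_\infty$-type, and $K_\infty\cap H(\mathbb R)$ acts on it by $\nu_0^{-\lambda_{n,0}-1}$.
- $\phi^p$ is fixed by $K^p=K_S\prod_{v\notin S\cup\{p\}}K_v$, with each $K_v$ special maximal.
- $\phi_p$ is fixed by the upper Iwahori subgroup $\mathrm{Iw}$, and $[\mathrm{Iw}\,t\,\mathrm{Iw}]\phi_p=\alpha(t)\phi_p$ for $t\in T^+$. Here $T^+$ consists of the diagonal matrices whose entries are powers of $p$ with non-increasing exponents.

Let $\alpha_{i,\tau}$ and $\alpha^\circ_{i,\tau}$ be the values of $\alpha$ and $\lambda\alpha$ at the element $\mathrm{diag}(p1_i,1_{2n-i})$ of the $\tau$-factor. Extend $\theta=\alpha\delta_B$ to an unramified character of the diagonal torus, and put $\theta_0=\alpha_{n,0}/(p\alpha_{n-1,0})$.

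Let $\Sigma_\pi$ be the set of $\chi$, trivial on $C^p$, such that $\chi_0$ is ramified and
$$\ell_0=\lambda_{n,0}+1+j_0,\quad 0\le j_0\le\lambda_{n-1,0}-\lambda_{n,0};\qquad \ell_\tau=j_\tau,\quad 0\le j_\tau\le\lambda_{n,\tau}\quad(\tau\ne\tau_0).$$
Let $e_\tau\ge1$ be minimal with $\chi_\tau(1+p^{e_\tau}\mathbb Z_p)=1$, and let $t_p^e=(\mathrm{diag}(p^{2n-1},\dots,p,1)^{e_\tau})_\tau$. With the open orbit representative $u$ and the differential operator $\Delta^{[j]}$ of §2, set
$$\phi^{[j]}_e=\Delta^{[j]}\phi_\infty\otimes\phi^p\otimes ut_p^e\phi_p,\qquad \mathscr P_\chi(\varphi)=\int_{H(\mathbb Q)\backslash H(\mathbb A)}\varphi(h)\chi(\nu(h))\,dh,$$
$$\mathscr E_p(\pi,\chi)=\Big(\frac{\theta_0}{\chi_0(p)}\Big)^{e_0}\chi_0(-1)\,\mathscr G(\chi_0)\,\theta(t_p^e)^{-1}\prod_\tau\chi_\tau(-1)^n ,$$
where $\mathscr G$ is the Gauss sum. The numbers to be interpolated are
$$I(\phi,\chi)=(2\pi i)^{1-n}\,\mathscr E_p(\pi,\chi)\,\mathscr P_\chi(\phi_e^{[j]}).$$
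In §3.3 we define a CM period $\varpi(\chi)\in\mathbb C_p^\times$, independent of $\pi$. Write $\breve L$ for the completed maximal unramified extension of $L$.

**Theorem A.** *There is a finite extension $L/\mathbb Q_p$ with the following properties.*

1. *Some locally analytic distribution in $\mathscr D^{\rm la}(\Gamma,\breve L)$ takes the value $I(\phi,\chi)$ at $\hat\chi$ for every $\chi\in\Sigma_\pi$.*
2. *Some distribution in $\mathscr D^{\rm la}(\Gamma,L)$ takes the value $\varpi(\chi)I(\phi,\chi)$ at $\hat\chi$ for every $\chi\in\Sigma_\pi$.*

#### Results in families

We now add the hypotheses of [G2]:

- $\phi_p$ has small slope: $v_p(\alpha^\circ_{i,\tau})<\lambda_{i,\tau}-\lambda_{i+1,\tau}+1$ for all $\tau$ and $i<2n$;
- the generalised $\alpha$-eigenspace of $\pi_p^{\rm Iw}$ is a line;
- the finite primes of $S$ split in $E$, and $\dim\pi_{f,S}^{K_S}=1$.

Let $\mathcal W$ be the rigid space of continuous characters of $\Gamma$.

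**Theorem B.** *Under these hypotheses there are a finite extension $L/\mathbb Q_p$ and an affinoid neighbourhood $\Omega$ of $\lambda$, in the space of self-dual weights over $L$, such that the following hold.*

1. *There are an $\mathscr O_\Omega$-valued Hecke eigensystem and a Zariski dense set $\Upsilon\ni\lambda$ of classical weights in $\Omega$. The specialisation at $x\in\Upsilon$ belongs to a unique automorphic representation $\pi_x$ satisfying the same hypotheses, and $\pi_\lambda=\pi$.*
2. *There are test vectors $\phi_x\in\pi_x$ for these eigensystems and $\mathscr L_p\in\mathscr D^{\rm la}(\Gamma,\mathscr O_\Omega)$ such that*
$$\mathscr L_p(x,\hat\chi)=\varpi(\chi)I(\phi_x,\chi)\qquad(x\in\Upsilon,\ \chi\in\Sigma_{\pi_x}).$$
*Thus $\mathscr L_p$ specialises at $x$ to a distribution as in Theorem A(2).*
3. *These points $(x,\hat\chi)$ are Zariski dense in $\Omega\times\mathcal W$, so they determine $\mathscr L_p$.*

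**Remark 1.1.** These are Theorems A and B of [G2], with one correction. There $L$ is finite and no period appears. We do not prove that combination: by Remark 3.3, it would force the $p$-adic $L$-function of the family to vanish. CM periods and unramified coefficients already occur for modular forms [BDP, CH].

**Remark 1.2.** Theorem A needs no slope condition. As in [G2], its formula does not determine the distribution, and we shall see that existence is a formal consequence of Shimura reciprocity. The geometric work goes into Theorem B.

### 1.2. Method of proof

Let $Y\to X$ be the Shimura varieties of $H\subset G$. The de Rham frame bundle of $X$ carries $n$ commuting vector fields normal to $Y$. Their flow converges on a small polydisc.

Pull back the cover of level $p^\beta$ along this flow. At an ordinary point with its canonical frame, Serre–Tate theory shows that a component of the pullback is a Kummer cover. Hence the flow lifts to a polydisc in $\widehat{\mathbb G}_m^n$ whose radius tends to $1$ as $\beta$ grows. Having such a lift is an open condition on the frame, and this is all the overconvergence we need.

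We pull back the Boxer–Pilloni class to these polydiscs, apply the Amice transform and integrate over $Y$. At a classical point the result is a finite sum of classical periods, which we evaluate inside $\pi_p$. Zariski density makes it unnecessary to check independence of any choice.

Several ideas are borrowed.

- The integration of Maass–Shimura operators by a formal torus, whose torsion points act by Hecke translations, is due on the ordinary locus to Katz and Howe [Kat, How]. We follow [GHH] in viewing the operators as vector fields on the frame bundle.
- Pulling back coherent classes with support follows [LPSZ, G1].
- Interpolating branching vectors as products of powers follows [LRZ, G1, G2].
- The open orbit argument in §2.3 is in the style of [Loe], and §5.2 follows [G1, §6] and [G2, §9.3].

### 1.3. Structure of the article

Section 2 contains the representation theory. Section 3 expresses periods as traces and computes the Galois action on them. Section 4 constructs the discs, and §5 recalls the input from [BP]. The theorems are proved in §6. No result proved in [G2], [GPR] or [GHH] is used.

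### 1.4. Notation and conventions

- Matrices refer to an orthogonal basis $\mathbf e_1,\dots,\mathbf e_{2n}$ of $W$ adapted to $W_1\oplus W_2$. We number it so that $\mathbf e_n$ is the positive vector at $\tau_0$.
- $N$ is the upper unipotent subgroup and $\bar B$ the lower Borel subgroup. For a group $J$, we write $J(p^\beta)$ for its principal congruence subgroup. The exponent may depend on $\tau$.
- $\bar P$ is the stabiliser of $\langle\mathbf e_i\rangle_{i\ne n}$ at $\tau_0$, and $M$ is its standard Levi subgroup. Their intersections with $H$ are $\bar P_H$ and $M_H$, and $\bar B_M=\bar B\cap M$.
- The roots of unity $e^{2\pi i/p^k}$ trivialise $\mathbb Z_p(1)$ and define Gauss sums. At level $p^\beta$ we put $\zeta=e^{2\pi i/p^\beta}$.
- The words open, closed and compact refer to Berkovich spaces. For sheaf cohomology, such subsets are pulled back to the adic space.

## 2. Abstract computations

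### 2.1. Open orbits

Let $w$ be the $n\times n$ antidiagonal permutation matrix, and put $\mathrm n[Z]=\left(\begin{smallmatrix}1&-Zw\\0&1\end{smallmatrix}\right)$. Let $u=\mathrm n[1]$ in every factor. Let $u'\in M(\mathbb Z_p)$ be obtained from $u$ by replacing the $(n,n+1)$ entry at $\tau_0$ by zero. In the $\tau_0$-factor put
$$\nabla_k=E_{n,n+k}\quad(1\le k\le n),\qquad \mathrm n(c)=1+\textstyle\sum_k c_kE_{n,n+k}\quad(c\in\mathbb Z_p^n).$$

**Lemma 2.1.** *The sets $Hu\bar B\subset G$ and $M_Hu'\bar B_M\subset M$ are Zariski open. For $e\ge1$ we have $uN(p^e)\subset H(p^e)u\bar B(\mathbb Z_p)$.*

*Proof.* Every element of $N$ is $h\,\mathrm n[Z]$ with $h\in H\cap N$, and $N\bar B$ is open. Conjugation by $H\cap\bar B$ multiplies $Z$ by an arbitrary invertible lower triangular matrix on the left and upper triangular matrix on the right. The assertions for $G$ follow from the LU decomposition of $Z$, whose factors are congruent to $1$ modulo $p^e$ if $Z$ is. For $M$, apply the same decomposition to the first $n-1$ rows of $Z$ at $\tau_0$. ∎

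### 2.2. Branching laws

Let $\kappa$ be $\lambda$ plus the weight $(0,\dots,0,n,-1,\dots,-1)$ at $\tau_0$, with the entry $n$ in position $n$. Let $V_\lambda$ be the representation of $M$ of highest weight $\kappa$. We realise it by left translation on the regular functions satisfying $v(m\bar b)=\kappa(\bar b)^{-1}v(m)$ for $\bar b\in\bar B_M$.

Put $d_\tau=n$ and $\mu_{i,\tau}=\lambda_{i,\tau}$ for $\tau\ne\tau_0$. Put $d_0=n-1$ and $\mu_{i,0}=\lambda_{i,0}-\lambda_{n,0}$. Here $i\le d_\tau$, and we set $\mu_{d_\tau+1,\tau}=0$. The conditions on $j$ in $\Sigma_\pi$ read $0\le j_\tau\le\mu_{d_\tau,\tau}$. Define
$$\Delta^{[j]}=\prod_\tau\prod_{s=0}^{j_\tau-1}\frac{\det(E_{i,2n+1-k,\tau})_{1\le i,k\le n}}{\prod_{i=1}^{d_\tau}(\mu_{i,\tau}+d_\tau-i-s)} .$$
The entries of these determinants commute, and $\mathrm{Ad}(h)\Delta^{[j]}=\nu(h)^{-j}\Delta^{[j]}$ for $h\in H$. Write $\Delta^{[j]}=\sum_{|J|=j_0}\nabla^J\Delta_J$, where $\Delta_J$ is a polynomial in the entries which lie in $\mathrm{Lie}\,M$.

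For $m\in M$, let $g_{k,\tau}(m)$ be the minor of $m_\tau^{-1}\mathrm{diag}(1_n,0_n)m_\tau$ in the first $k$ rows and last $k$ columns, with sign chosen so that $g_{k,\tau}(u')=1$. Let $g(m)$ be the determinant of the lower right $n\times n$ block of $m_0$. Put
$$v_\lambda=g^{2\lambda_{n,0}+1}(\det m_0)^{-\lambda_{n,0}}(m_0)_{nn}^{-n}\prod_\tau\prod_{k\le d_\tau}g_{k,\tau}^{\mu_{k,\tau}-\mu_{k+1,\tau}}.\tag{2.1}$$
Each factor equals $1$ at $u'$ and is an eigenfunction of $M_H\times\bar B_M$. Adding up the characters shows that $v_\lambda\in V_\lambda$, and that $M_H$ acts on it by $\nu_0^{-\lambda_{n,0}-1}\omega$. Here $\omega(h)=h_{nn}^n/\det h_1$, taken at $\tau_0$, is the character of $\bigwedge^{n-1}(\mathrm{Lie}\,H/\mathrm{Lie}\,\bar P_H)$.

**Lemma 2.2.** *There are regular functions $l_\tau(m,a)$ on $M_Hu'\bar B_M\times\mathbb A^n$, independent of $\lambda$ and $j$, such that*
$$\sum_J a^J(\Delta_Jv_\lambda)(m)=v_\lambda(m)\prod_\tau l_\tau(m,a)^{j_\tau}.$$
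*The function $l_0$ is linear in $a$, with $l_0(u',a)=a_1$. The others do not involve $a$ and equal $1$ at $u'$.*

*Proof.* Restrict to $m=\mathrm n[Z]$. Then $E_{i,2n+1-k}\in\mathrm{Lie}\,M$ acts as $\partial/\partial Z_{ik}$. In each factor, $v_\lambda$ becomes $\prod_{k\le d}Z_k^{\mu_k-\mu_{k+1}}$, where $Z_k$ is the $k$-th leading principal minor. At $\tau_0$ this does not involve the last column of $Z$, so the determinant acts as $a_1\det(\partial/\partial Z_{ik})_{i,k<n}$.

The Capelli identity [HU] says that $\det(\partial/\partial Z_{ik})_{i,k\le d}$ multiplies $\prod Z_k^{\mu_k-\mu_{k+1}}$ by $Z_d^{-1}\prod_i(\mu_i+d-i)$. Iterating it, we find that the left side of the lemma equals $a_1^{j_0}$ at $u'$.

After division by $v_\lambda$, the left side is right $\bar B_M$-invariant. It transforms by $\nu^{-j}$ under $M_H$, which acts on the $a_k$ as on the $\nabla_k$. It is therefore determined on the open orbit by its value at $u'$. Define $l_\tau$ to be this quotient for one regular $\lambda$ and for $j$ the $\tau$-th basis vector. The two sides of the lemma then have the same equivariance and agree at $u'$. ∎

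**Remark 2.3.** The operator of [G2, Appendix A] is normalised in the same way, at another base point of the open orbit. By the lemma it differs from ours by $\prod c_\tau^{j_\tau}$, for fixed non-zero rational $c_\tau$. Such a factor does not affect the proof of Theorem A. In Theorem B it only rescales the $\phi_x$ and the constants $\varpi_\tau$ of §3.3.

### 2.3. The multiplier at $p$

For diagonal $t$ put $\phi_t=\theta(t)^{-1}t\phi_p$, and write $\mathrm{av}_J$ for averaging over a compact group $J$. The eigenvalue equation says that
$$\mathrm{av}_{tN(\mathbb Z_p)t^{-1}}\,\phi_{tt'}=\phi_t\qquad(t'\in T^+).\tag{2.2}$$
Call $t$ *large* if all simple roots have large valuation on it. Any given lower unipotent element fixes $\phi_t$ for large $t$, and so does $\bar B(\mathbb Z_p)$.

Let $K_\beta=N(p^\beta)\bar B(\mathbb Z_p)$ be the lower Iwahori subgroup of depth $p^\beta$. By (2.2), the vector
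$$\psi_\beta=\mathrm{av}_{N(p^\beta)}\phi_t\in\pi_p^{K_\beta}$$
is independent of large $t$. It follows that $[K_\beta tK_\beta]\psi_\beta=\alpha(t)\psi_\beta$ for $t\in T^+$, that $\mathrm{av}_{K_1}\psi_\beta=\psi_1$, and that $\mathrm{av}_{N(\mathbb Z_p)}\psi_\beta=\phi_p$.

These are Casselman's canonical lifts. By [Cas, §4.1], the finite slope parts of $\pi_p^{\rm Iw}$ and $\pi_p^{K_\beta}$ all project isomorphically onto the same subspace of the Jacquet module, compatibly with $T^+$. In particular every finite slope eigenvector of level $K_\beta$ arises in this way.

**Proposition 2.4.** *Fix $h\ge1$, and let $\beta$ be large in terms of $h$ alone. Suppose that $\chi_0$ is ramified and all $e_\tau\le h$. Define $f$ on $\mathbb Z_p^n$ by*
$$f(z)=\chi_0(p^{h-\beta}z_1)\quad\text{for }z\in p^{\beta-h}(\mathbb Z_p^\times\times\mathbb Z_p^{n-1}),$$
*and by zero elsewhere. Write $f(z)=\sum_{c\bmod p^\beta}\hat f(c)\zeta^{c\cdot z}$. Then $\hat f$ is supported in $p^{h-e_0}\mathbb Z_p^n$, and every $\mathfrak Z\in\mathrm{Hom}_{H(\mathbb Q_p)}(\pi_p,\chi^{-1}\circ\nu)$ satisfies*
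$$\sum_c\hat f(c)\,\mathfrak Z(\mathrm n(c)u'\psi_\beta)=(1-p^{-1})\,\mathscr G(\chi_0)\Big(\frac{\chi_0(p)}{\theta_0}\Big)^{h-e_0}\theta(t_p^e)^{-1}\mathfrak Z(ut_p^e\phi_p).$$

*Proof.* Suppose that a compact open $N'\subset N(\mathbb Q_p)$ satisfies $gN'\subset H(p^e)g\bar B(\mathbb Z_p)$. Then $\mathfrak Z(g\,\mathrm{av}_{N'}\phi_t)=\mathfrak Z(g\phi_t)$ for large $t$. We use this twice.

First take $g=u$. Lemma 2.1 and (2.2) give $\mathfrak Z(u\phi_t)=\mathfrak Z(u\phi_{t_p^e})$ for large $t$.

Next take $g=\mathrm n(c)u'$ with $v_p(c_1)\le h$. Then $g=\bar bu\bar b^{-1}$, where $\bar b\in H\cap\bar B$ differs from the identity only in row $n$ at $\tau_0$, which is $(-c_n,\dots,-c_1,0,\dots,0)$. These $g$ form a compact subset of the open orbit, so they meet finitely many of the compact open sets $H(p^h)g\bar B(\mathbb Z_p)$. For large $\beta$, each of these sets is right invariant under $N(p^\beta)$. Hence, for large $t$,
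$$\mathfrak Z(g\psi_\beta)=\mathfrak Z(\bar bu\bar b^{-1}\phi_t)=\chi_0(-c_1)\,\theta_0^{-v_p(c_1)}\,\mathfrak Z(u\phi_{t_p^e}).$$

Finally, $\hat f(c)$ vanishes unless $c_2,\dots,c_n\in p^h\mathbb Z_p$ and $c_1=p^{h-e_0}d$ with $d$ a unit. There are $(1-p^{-1})p^{(\beta-h)n+e_0}$ such classes $c$. For each of them, $\hat f(c)=p^{(h-\beta)n-e_0}\chi_0(-d)^{-1}\mathscr G(\chi_0)$. So all non-zero terms of the sum are equal, and the formula follows. ∎

## 3. Shimura varieties and periods

### 3.1. Frame bundles

Let $X_\beta$ be the Shimura variety of $G$ of level $K^pG(p^\beta)$, viewed over $\mathbb Q_p$ through $\tau_0$. If $K^p$ is not neat, we pass to a neat normal subgroup and take invariants in cohomology. Let $Y_\beta\to X_\beta$ be the Shimura variety of $H$, with a small tame level whose image under $\nu$ lies in $C^p$. These are smooth and projective, of dimensions $2n-1$ and $n-1$.

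After the choice of an auxiliary CM abelian variety, $X_0$ is the generic fibre of a smooth projective moduli space of abelian schemes [RSZ, §§3–4]. It carries $p$-divisible groups $\mathcal A_\tau$ of height $2n$. The group $\mathcal A=\mathcal A_{\tau_0}$ is one-dimensional and controls deformations, and the others are étale. A point of $X_\beta$ includes bases $\mathbf t_1,\dots,\mathbf t_{2n}$ of the $\mathcal A_\tau[p^\beta]$. Over $Y_\beta$, the groups and bases decompose according to $W_1\oplus W_2$.

Let $P_{G,\beta}\to X_\beta$ be the $\bar P$-torsor of frames $r=(r_i)$ of the de Rham homology of the $\mathcal A_\tau$, such that the $r_i$ with $i\ne n$ span the Hodge filtration at $\tau_0$. Define $P_{H,\beta}\to Y_\beta$ similarly. We write $rg$ for Hecke translation and $r\circ m$ for change of frame.

The Gauss–Manin connection and the Kodaira–Spencer isomorphism attach to each $\xi\in\mathrm{Lie}\,G$ a Hecke-invariant vector field on $P_{G,\beta}$. It is the field along which the covariant derivative of the universal frame is $r\circ\xi$. Over $\mathbb C$ the torsor is uniformised by the open subset $G(\mathbb R)\bar P(\mathbb C)$ of $G(\mathbb C)$, and these are the left-invariant vector fields. In particular the $\nabla_k$ commute.

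### 3.2. Periods as traces

Let $\mathcal V_\lambda$ be the vector bundle whose sections are the $\bar P$-equivariant linear maps $\varphi\colon V_\lambda\to\mathcal O_{P_{G,\beta}}$. Let $\bar{\mathfrak u}$ be the nilradical of $\mathrm{Lie}\,\bar P$. The Dolbeault complex of $\mathcal V_\lambda$ consists of the $K_\infty$-equivariant maps from $\bigwedge^\bullet\bar{\mathfrak u}\otimes V_\lambda$ to smooth functions on $G(\mathbb Q)\backslash G(\mathbb A)$.

By Schmid's theorem [BHR, Theorem 3.2.1], $\pi_\infty$ is the only discrete series contributing to this cohomology. It contributes a line in degree $n-1$. A generating cocycle maps the Cartan component of $\bigwedge^{n-1}\bar{\mathfrak u}\otimes V_\lambda$ onto the minimal $K_\infty$-type. Fix a generator $\xi_H$ of $\bigwedge^{n-1}(\bar{\mathfrak u}\cap\mathrm{Lie}\,H)$. Its Cartan product with $v_\lambda$ is non-zero and has the same $M_H$-character as $\phi_\infty$. Such eigenvectors are unique up to scalar by Lemma 2.1, so we can normalise the cocycle to send $\xi_H\otimes v_\lambda$ to $\phi_\infty$. This gives a Hecke-equivariant map $\psi\mapsto\mathrm{cl}(\psi)$ from $\pi_f$ to $H^{n-1}(X,\mathcal V_\lambda)$.

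The frame torsor for $\mathbf U$ has complex points $\mathbf U(\mathbb Q)\backslash(\mathbf U(\mathbb A_f)\times\mathbf U(\mathbb C))$, modulo the level. Let $[\chi]$ be the function $(t,z)\mapsto\chi(t)z^\ell$ on it, and also its pullback under $\nu$ to $P_{H,\beta}$. For a local section $\varphi$ of $\mathcal V_\lambda$, put
$$\vartheta_j\varphi=\big(\Delta^{[j]}\varphi(v_\lambda)\big)\big|_{P_{H,\beta}}=\sum_J\big(\nabla^J\varphi(\Delta_Jv_\lambda)\big)\big|_{P_{H,\beta}} .$$
Since $\Delta^{[j]}$ is an eigenvector for all of $H$, the product $[\chi]\vartheta_j\varphi$ transforms under $\bar P_H$ by $\omega$. It is therefore a section of the canonical bundle $\mathcal K$ of $Y_\beta$.

Let $\int_Y$ be the trace on $H^{n-1}(Y_\beta,\mathcal K)$, multiplied by the volume of the level subgroup for a fixed rational Haar measure. It is compatible with pullback to deeper level.

**Lemma 3.1.** *There is a constant $C_H\ne0$, independent of $\pi$ and $\chi$, such that for all $\psi\in\pi_f$,*
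$$\int_Y[\chi]\,\vartheta_j\,\mathrm{cl}(\psi)=C_H\,\mathscr P_\chi(\Delta^{[j]}\phi_\infty\otimes\psi).$$

*Proof.* The algebra $\bar{\mathfrak u}\cap\mathrm{Lie}\,H$ commutes with $\Delta^{[j]}$ and kills $\chi\circ\nu$. So the formula for $[\chi]\vartheta_j$, applied to smooth functions, is a map of Dolbeault complexes. It extends the map on holomorphic sections, where the smooth and holomorphic actions of $\mathrm{Lie}\,G$ agree. It sends our cocycle to the top degree form with coefficient $(\Delta^{[j]}\phi_\infty\otimes\psi)(h)\chi(\nu(h))$. The trace is a constant multiple of integration. ∎

### 3.3. The CM period and the Galois action

A *lift* $\tilde y$ of a geometric point $y$ of the $p$-adic analytic space $X_\beta$ is a lift of the $\mathbf t_i$ to bases of the Tate modules. The Hodge–Tate sequence
$$0\to\mathrm{Lie}\,\mathcal A(1)\to T_p\mathcal A\otimes\mathcal O\xrightarrow{\ \rm HT\ }\omega_{\mathcal A^\vee}\to0$$
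defines a line $\pi_{\rm HT}(\tilde y)\in\mathbb P^{2n-1}$. If $g\mathbf e_n$ spans this line, the basis $\mathbf tg$ gives a frame $[\tilde y,g]$ of the graded de Rham homology.

These Hodge–Tate frames are Hecke-equivariant and functorial in the Shimura datum ([CS, §2.3], [BP, §4.4]). For $\mathbf U$ they are frames $[t,z]$. Define $\varpi=(\varpi_\tau)\in\mathbf U(\mathbb C_p)$ by $[1,1]=(1,\varpi)$; it is a ratio of $p$-adic and complex CM periods. Hecke translation by $t$ sends $[1,1]$ to $[t,t_p^{-1}]$, so
$$[t,z]=(t,\varpi t_pz),\qquad [\chi]([t,z])=\varpi^\ell\,\hat\chi(t)\,z^\ell.\tag{3.1}$$

An element $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$ acts on the Shimura set $\Gamma$ by translation by an element $\mathrm{rec}(\sigma)$. The Hodge cocharacter of $\mathbf U$ is $\pm1$ at $\tau_0$ and trivial elsewhere. By Shimura reciprocity, $\mathrm{rec}$ therefore sends the Artin symbol of $a\in\mathbb Q_p^\times$ to $a^{\pm1}$, placed at $\tau_0$. Place the cyclotomic character $\mathrm{cyc}$ at $\tau_0$ as well, and set $\gamma=\mathrm{rec}\cdot\mathrm{cyc}$. The Tate twist above gives $\sigma[t,1]=[\mathrm{rec}(\sigma)t,\mathrm{cyc}(\sigma)]$.

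Choose a finite extension $L_0/\mathbb Q_p$ containing $\mu_p$, $C_H$ and $2\pi i$, over which the frame $(1,1)$ of level $C^p\mathbf U(p)$ is defined. The group $\mathbf U(p)$ embeds in $\Gamma$. If $\sigma$ fixes $L_0$, then $\mathrm{rec}(\sigma)$ and $\gamma(\sigma)$ lie in $\mathbf U(p)$, and $\sigma(t,z)=(\mathrm{rec}(\sigma)t,\sigma z)$. Comparing with (3.1) gives
$$\sigma\varpi=\gamma(\sigma)\varpi.\tag{3.2}$$
On inertia, $\gamma$ is either trivial or $\mathrm{cyc}^2$. The second case contradicts (3.2), by Tate's theorem that $\mathbb C_p(k)$ has no invariants under an open subgroup of inertia when $k\ne0$. So $\gamma$ is unramified. It sends Frobenius to $\mathbf p^{\pm1}$, where $\mathbf p\in\Gamma$ is $p$ placed at $\tau_0$.

Lang's theorem, applied to the finite quotients of $\mathbb Z_p[[\Gamma]]$, gives $\mathbf u\in\breve{\mathbb Z}_p[[\Gamma]]^\times$ with $\sigma\mathbf u=[\gamma(\sigma)]\mathbf u$. With the universal sign $\epsilon$ of (4.1) below, define
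$$\varpi(\chi)=\mathrm{sgn}(\chi)\,\mathbf u(\hat\chi)\,\varpi^{-\ell},\qquad \mathrm{sgn}(\chi)=\epsilon^{\ell_0}\chi_0(-1)\prod_\tau\chi_\tau(-1)^n .$$
Let $\chi^\sigma$ be the character with avatar $\sigma\circ\hat\chi$. It has the same infinity type and conductor as $\chi$.

**Proposition 3.2.** *Suppose that $\alpha$ and $\mathrm{cl}(\phi^p\otimes\phi_p)$ are defined over $L\supset L_0$. For $\sigma$ fixing $L$,*
$$\sigma I(\phi,\chi)=\chi^\sigma(\gamma(\sigma))^{-1}I(\phi,\chi^\sigma),\qquad \sigma\varpi(\chi)=\chi^\sigma(\gamma(\sigma))\,\varpi(\chi^\sigma).$$

*Proof.* We have ${}^\sigma[\chi]=\chi^\sigma(\mathrm{rec}\,\sigma)^{-1}[\chi^\sigma]$ and $\sigma\mathscr G(\chi_0)=\chi^\sigma(\mathrm{cyc}\,\sigma)^{-1}\mathscr G(\chi_0^\sigma)$. Hecke translations, $\vartheta_j$ and $\int_Y$ are defined over $L$. So Lemma 3.1 gives the first formula. The second follows from (3.2) and the choice of $\mathbf u$. ∎

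**Remark 3.3.** Suppose that a distribution over such a finite $L$ had the values $I(\phi,\chi)$. Enlarge $L$ so that all algebraic $\hat\chi$ take values in $L(\mu_{p^\infty})$. Choose $\sigma$ fixing this field, with $\gamma(\sigma)=\mathbf p^k$ and $k\ne0$. Then $\sigma$ fixes every value of the distribution at these characters. By the proposition, $I(\phi,\chi)=0$ whenever $\chi(\gamma(\sigma))\ne1$.

Now $\mathbf p$ has infinite order in $\Gamma$, since no non-trivial power of $p$ has norm $1$. (The descent in [G2, §7.4] treats a power of $\mathbf p$ as trivial.) In a family, the proof of Lemma 6.1 with $\chi^*(\gamma(\sigma))\ne1$ shows that these zeros are Zariski dense. So without the period, the function in Theorem B could only be zero.

## 4. The $p$-adic theory

In this section all spaces are analytic over $\mathbb C_p$.

### 4.1. Canonical frames

Suppose that at a lifted point $\tilde y$, the vector $\mathbf t_n$ generates the Tate module of the connected part $\mathcal A^\circ$. Then $\mathcal A$ is ordinary, $\mathbf t_n$ identifies $\mathcal A^\circ$ with $\mu_{p^\infty}$, and the other basis vectors trivialise the étale parts.

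The *canonical frame* at $\tilde y$ has $r_n$ equal to the standard generator of the de Rham homology of $\mu_{p^\infty}$. All its other vectors are the $\mathrm{HT}(\mathbf t_i)$. It depends only on these trivialisations, and it lifts $[\tilde y,1]$. If $r$ is canonical and $m\in M(\mathbb Z_p)$, then $(rm)\circ m$ is canonical.

The trivialisations extend uniquely over the residue disc of $y$ in $X_0$, formed after extending scalars to the field of $y$. So does the canonical frame. We use the following results of Serre–Tate and Katz [Kat, §§2–4].

- The residue disc is a formal torus with coordinates $Q_i$, for $i\ne n$.
- Lifts of $\mathbf t_i$ from $\mathcal A^{\text{ét}}[p^\beta]$ to $\mathcal A[p^\beta]$ correspond to $p^\beta$-th roots of $Q_i$. Adding $\mathbf t_n$ multiplies the root by $\zeta$.
- For a sign $\epsilon$ depending only on conventions, the Gauss–Manin connection is
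$$\nabla r_n=0,\qquad \nabla r_i=\epsilon\,r_n\otimes d\log Q_i\quad(i\ne n).\tag{4.1}$$
The frames at $\tau\ne\tau_0$ are horizontal.

### 4.2. Overconvergence

**Lemma 4.1.** *Let $\mathcal S$ be a smooth Hausdorff analytic space and $\mathbb D$ a closed polydisc with a rational point $1$. Let $\mathcal E\to\mathcal S\times\mathbb D$ be finite étale, with a section $s$ over $\mathcal S\times\{1\}$. The set $R$ of points $r$ for which $s(r)$ extends to a section over the geometric fibre $\{r\}\times\mathbb D$ is open. Moreover $s$ extends uniquely over $R\times\mathbb D$.*

*Proof.* The component of the fibre $\mathcal E_r$ through $s(r)$ has a rational point, so it is geometrically connected. Thus $r\in R$ exactly when this component has degree one over $\mathbb D$.

The map $\mathcal E\to\mathcal S$ is a proper map of locally compact Hausdorff spaces. So the component extends to an open and closed subset of $\mathcal E_V$, for some connected open neighbourhood $V$ of $r$. This subset contains $s(V)$ and is finite étale over the connected space $V\times\mathbb D$. If $r\in R$, it has degree one. The resulting local sections are unique, so they glue. ∎

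**Proposition 4.2.** *There is an integer $k_0\ge0$ with the following property. For $\beta>k_0$, let $D$ be the disc $v_p(q-1)\ge p^{k_0-\beta}$. Then there are an open set $R\subset P_{H,\beta}$ containing all canonical frames and a morphism $\Phi\colon R\times D^n\to P_{G,\beta}$ such that:*

1. *$\Phi$ carries $q_k\,\partial/\partial q_k$ to $\epsilon p^\beta\nabla_k$;*
2. *$\Phi(r,\zeta^c)=r\,\mathrm n(c)$ for $c\in p^{k_0}\mathbb Z_p^n$;*
3. *$\Phi(r,q)$ is canonical whenever $r$ is;*
4. *the subgroup $\mathcal A^\circ[p^\beta]\subset(\mathbb Z/p^\beta)^{2n}$ at $\Phi(r,q)$ is independent of $q$.*

*Proof.* **Step 1: the flow at level one.** The canonical frames in $P_{G,0}$ lie in the compact set of integral frames. Cover a neighbourhood of this set by finitely many affinoids, each lying over an affine open of the formal model of $X_0$. Choose $k_0$ so that each derivation $p^{k_0}\nabla_k$ has norm at most $1$ on each affinoid, for the supremum norm.

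For $|w_k|\le|p^{k_0+1}|$, the series $\exp(\sum w_k\nabla_k)$ converges to a ring homomorphism congruent to the identity modulo $p$. The resulting flows glue, since they have the same Taylor series at $w=0$. Each flow stays in one residue disc of $X_0$.

The disc $D$ is also defined by $q^{p^{\beta-k_0}}\equiv1\pmod p$. So we may substitute $w_k=\epsilon\log q_k^{p^\beta}$. This gives $\Phi_0\colon\mathcal S\times D^n\to P_{G,0}$, for an open neighbourhood $\mathcal S$ of the canonical frames in $P_{H,\beta}$. Let $\mathcal E$ be the pullback of the finite étale cover $P_{G,\beta}\to P_{G,0}$ along $\Phi_0$. It has a tautological section over $q=1$.

**Step 2: the lift at a canonical frame.** Let $r\in P_{H,\beta}$ be canonical. At $r$, the roots of $Q_{n+1},\dots,Q_{2n}$ given by the level structure equal $1$, because $\mathcal A$ splits. Replace them by $q_1,\dots,q_n$, so that $Q_{n+k}=q_k^{p^\beta}$. Keep the other roots fixed and take the canonical frame.

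This defines a map $D^n\to P_{G,\beta}$ which satisfies (1), (2) and (3), by §4.1. By (1), its projection to $P_{G,0}$ has the same Taylor series at $q=1$ as $\Phi_0(r,\cdot)$. So it is a section of $\mathcal E$ over $\{r\}\times D^n$.

**Step 3: spreading out.** Lemma 4.1 now gives $R$ and $\Phi$ satisfying (3). Property (1) holds because it holds for $\Phi_0$. The two sides of (2) lift the same map to $P_{G,0}$ and agree at canonical frames. They therefore agree on an open and closed subset containing these frames, to which we shrink $R$. Finally, $\mathcal A^\circ[p^\beta]$ is a finite étale subgroup over each residue disc, and $D^n$ is connected. This gives (4). ∎

### 4.3. A choice of frame

Let $Z_\beta\subset X_\beta$ be the closed locus where $\mathcal A^\circ[p^\beta]\subset\langle\mathbf t_n,\dots,\mathbf t_{2n}\rangle$. For $m\ge\beta$, let $Z'_m$ be its preimage in $Y_m$. On $Y_m$ we have $\mathcal A^\circ[p^\beta]\subset\langle\mathbf t_1,\dots,\mathbf t_n\rangle$. So $Z'_m$ is defined by $\mathcal A^\circ[p^\beta]=\langle\mathbf t_n\rangle$, and it is open and closed in the ordinary locus.

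The ordinary locus is defined by the Hasse invariant, a section of an ample bundle. Hence $Z'_m$ is affinoid, and sections of a vector bundle on it can be approximated by sections defined on a neighbourhood.

**Lemma 4.3.** *Let $R\subset P_{H,\beta}$ be an open set containing the canonical frames. For large $m$ there are an open neighbourhood $Y'$ of $Z'_m$ in $Y_m$ and a morphism $s\colon Y'\to R$ over $Y_\beta$.*

*Proof.* On $Z'_m$, the group $\mathcal A^\circ[p^m]$ has a unique generator $\mathbf t_n+\sum_{i<n}b_i\mathbf t_i$, and all $b_i\equiv0\pmod{p^\beta}$. Together with the other basis vectors, it defines a map from $Z_m'$ to the generic fibre of the Igusa cover of level $p^m$. On that affine formal scheme the canonical frame is defined modulo $p^m$. Lift it to an integral frame and pull back to $Z'_m$.

Translating this section by all elements of $\bar P_H$ congruent to $1$ modulo $p^m$ gives a compact set $\mathcal I_m\subset P_{H,\beta}$. It consists of the frames congruent modulo $p^m$ to a canonical frame at the same point. The $\mathcal I_m$ decrease. Their intersection is the set of canonical frames, since those at a given point form an orbit of the compact group $M_H(p^\beta)$. So $\mathcal I_m\subset R$ for large $m$.

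Approximate the vectors of our frame modulo $p^m$ by sections of the relevant bundles on a neighbourhood of $Z'_m$. Near $Z_m'$ they form a frame $s$, and we take $Y'=s^{-1}(R)$. ∎

### 4.4. The Amice pairing

Put $k=\beta-k_0$. Let $\Theta=\sum b_I(q-1)^I$ be a Banach-valued analytic function on $D^n$. Let $\delta=\sum c_I\binom zI$ be a Banach-valued function on $\mathbb Z_p^n$ which is analytic on the cosets of $p^{k-1}\mathbb Z_p^n$. Amice's theorem [Ami] gives
$$\|c_I\|\le\|\delta\|\prod_i\big|\lfloor I_i/p^{k-1}\rfloor!\big|\le p^n\|\delta\|\,|p|^{|I|/p^k}.$$
So $\langle\Theta,\delta\rangle=\sum b_I\otimes c_I$ converges and is continuous in both variables. For $c\in p^{k_0+1}\mathbb Z_p^n$, we have
$$\langle\Theta,z^J\zeta^{c\cdot z}\rangle=\big((q\,\partial/\partial q)^J\Theta\big)(\zeta^c),\tag{4.2}$$
as one checks on monomials in $q$.

## 5. Higher Coleman theory

### 5.1. The results of Boxer–Pilloni

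Let $\mathbb T$ be generated by the spherical Hecke algebras outside $S\cup\{p\}$ and by $T^+$. In weight $x$ and level $K_\beta$, an element $t\in T^+$ acts as $x(t)[K_\beta tK_\beta]$.

Let $\mathbb B_\beta$ be the closed polydisc of elements of $N\cap M$ congruent to $1$ modulo $p^\beta$. Put $\mathbf D_\beta=\mathrm{Hom}_{\rm cont}(\mathcal O(\mathbb B_\beta),\mathscr O_\Omega)$. For a dominant weight $x\in\Omega$, restriction of functions gives a specialisation map $\mathbf D_\beta\to V_x^*$.

**Theorem 5.1** (Boxer–Pilloni). *Fix a slope bound. For a small enough closed polydisc $\Omega$ around $\lambda$, there is a perfect complex $C_\Omega$ of $\mathscr O_\Omega$-modules with an action of $\mathbb T$, with the following properties.*

1. *For dominant $x\in\Omega$ there is an equivariant map from the derived fibre of $C_\Omega$ at $x$ to $R\Gamma(X_{K^pK_1},\mathcal V_x)$. It is a quasi-isomorphism on generalised eigenspaces of small slope within the bound. Small slope eigensystems occur in the target only in degree $n-1$, and in Betti cohomology of weight $x$ only in degree $2n-1$.*
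2. *Let $\eta\in H^{n-1}(C_\Omega)$ be an eigenclass. Let $\eta_{x,\beta}$ be the eigenclass of level $K_\beta$ whose $K_1$-average is the classical specialisation of $\eta$ at $x$. For each large $\beta$ there is an open set $\mathcal M\subset P_{G,\beta}$, containing the canonical frames, such that every closed neighbourhood $\mathcal Z$ of $Z_\beta$ supports a class*
$$\boldsymbol\eta\in H^{n-1}_{\mathcal Z}(\mathcal M,\mathcal O\,\hat\otimes\,\mathbf D_\beta)$$
*with the following property. At each dominant $x$ where $\eta$ has small slope, the specialisation of $\boldsymbol\eta$ is the pullback of a class in $H^{n-1}_{\mathcal Z}(X_\beta,\mathcal V_x)$ lifting $\eta_{x,\beta}$.*

Here is the dictionary with [BP]. Take their "$-$" theory for the Borel subgroup $\bar B$ and the Bruhat cell through $\mathbf e_n$. It is the cohomology of a neighbourhood of $\pi_{\rm HT}^{-1}(K_\beta\mathbf e_n)$, with support in a neighbourhood of $\pi_{\rm HT}^{-1}(K_\beta\,\mathbb P\langle\mathbf e_n,\dots,\mathbf e_{2n}\rangle)$. The latter locus pulls back to $Z_\beta$, because $V_p\mathcal A^\circ$ is the smallest rational subspace containing the Hodge–Tate line. The coefficients are equivariant distribution-valued functions on a neighbourhood of the frames $[\tilde y,1]$.

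The complex $C_\Omega$ is the part of bounded slope. It is unchanged on deepening the level, shrinking the support, or changing the radius of analyticity [BP, §§5.3, 5.4, 6.4]. Classicality and vanishing are in [BP, §§5.11–5.12 and Corollary 6.8.4]. Part (2) is obtained by pulling back to the frame bundle and forgetting equivariance. See [G1, §§4–6] for these unitary groups. This is the same input as in [G2, §8.6], and it involves neither $H$ nor differential operators.

### 5.2. The family through $\pi$

**Proposition 5.2.** *Under the hypotheses of Theorem B, there are $\Omega$ and an eigenclass $\eta\in H^{n-1}(C_\Omega)$ with the following property. Let $\Upsilon$ consist of $\lambda$ and all sufficiently regular dominant weights in $\Omega$. For $x\in\Upsilon$, the eigensystem of $\eta$ at $x$ belongs to a unique $\pi_x$ satisfying the hypotheses. There are test data $\phi_x$ in $\pi_x$ with $\eta_{x,\beta}=\mathrm{cl}(\phi_x^p\otimes\psi_{x,\beta})$ for all $\beta$.*

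*Proof.* Suppose that an automorphic representation $\pi'$ contributes a small slope class to the cohomology of $\mathcal V_x$. Then $\pi'_\infty$ is unitary with the infinitesimal character of $x$, so it is cohomological [Sal]. By Theorem 5.1(1), its Lie algebra cohomology lies in the middle degree alone. So it is a discrete series [VZ], namely the one of §3.2.

Take $x=\lambda$ and suppose that $\pi'$ has the eigensystem of $\pi$. Then $\pi'_v\cong\pi_v$ for finite $v\notin S\cup\{p\}$. Their base changes [Shi, Theorem A.1], formed after extension to the similitude group, agree by strong multiplicity one [JS]. Base change is compatible with the local components at primes split in $E$, so $\pi'\cong\pi$. This representation has automorphic multiplicity one [CZ]. Our hypotheses and §2.3 now show that the generalised eigenspace of $\pi$ in $R\Gamma(X_{K^pK_1},\mathcal V_\lambda)$ is a line in degree $n-1$.

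Take a slope bound above the slope of $\pi$. After shrinking $\Omega$, a Hecke idempotent cuts out a summand of $C_\Omega$ whose derived fibre at $\lambda$ is this line. After shrinking again, this perfect complex is free of rank one in degree $n-1$. Let $\eta$ be a generator.

Its eigenvalues $\alpha_{i,\tau}^\circ$ are units on a polydisc, so they have constant valuation. Hence $\eta$ has small slope at every sufficiently regular $x$. There the classical generalised eigenspace is again a line. This gives a unique $\pi_x$, with both one-dimensionality conditions. The valuations of its parameters at $p$ are $-x_{i,\tau}+O(1)$. For sufficiently regular $x$ no two in the same factor have ratio $p^{\pm1}$, so $\pi_{x,p}$ is an irreducible unramified principal series. The last assertion follows from §2.3. ∎

## 6. Construction of the $p$-adic $L$-functions

The group $\Gamma$ is the product of a finite group and $\mathbb Z_p^{[F^+:\mathbb Q]}$. So $\mathcal W$ is geometrically a finite union of open polydiscs. The Amice transform identifies $\mathscr D^{\rm la}(\Gamma,L)$ with $\mathcal O(\mathcal W_L)$, and likewise for other coefficients.

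### 6.1. Variation in the anticyclotomic direction

*Proof of Theorem A.* Choose $L$ as in Proposition 3.2. The function $\chi\mapsto\varpi(\chi)I(\phi,\chi)$ is equivariant for the Galois group of $L$. Since $\gamma$ is unramified, the function $\chi\mapsto I(\phi,\chi)$ is equivariant for the Galois group of $\breve L$.

Only finitely many infinity types occur in $\Sigma_\pi$. So its image in $\mathcal W$ lies in finitely many translates of the torsion subgroup, and it meets each affinoid in a finite set. It is Galois stable, so it defines a reduced closed subspace of dimension zero. By the Ax–Sen–Tate theorem, our two functions are regular functions on this subspace, over $L$ and $\breve L$ respectively. The space $\mathcal W$ is quasi-Stein, so coherent sheaves on it have no higher cohomology [Kie]. Applying this to the ideal sheaf of the subspace, both functions extend to $\mathcal W$. ∎

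### 6.2. Variation in Coleman families

Take $\Omega$, $\eta$ and $\Upsilon$ from Proposition 5.2. Let $\Sigma$ be the set of $(x,\hat\chi)$ with $x\in\Upsilon$ and $\chi\in\Sigma_{\pi_x}$. Exhaust $\mathcal W_{\mathbb C_p}$ by affinoids $\mathcal W'$ consisting of one closed polydisc in each component.

**Lemma 6.1.** *For all large $\mathcal W'$, the points of $\Sigma$ are Zariski dense in $\Omega\times\mathcal W'$.*

*Proof.* Each component of $\mathcal W$ contains a finite order character $\chi^*$ ramified at $\tau_0$. For each $\tau$ there is an algebraic character, trivial on $C^p\mathbf U(\mathbb Z_p)$, whose infinity type is a positive multiple of the $\tau$-th basis vector. It exists because $\mathbf U(\mathbb Q)$ meets this compact group in a finite set. After taking powers, we may assume that the avatars of these characters are close to $1$.

Multiply $\chi^*$ by their products. Near $(\lambda,\chi^*)$, the entries of $x$ and $\ell$ are analytic coordinates. In these coordinates, $\Sigma$ contains all points of a coset of a lattice of full rank which lie in a translate of a non-empty open cone. Such a set is $p$-adically dense in an open subset of $\mathbb Z_p^{(n+1)[F^+:\mathbb Q]}$. ∎

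*Proof of Theorem B.* Parts (1) and (3) follow from Proposition 5.2 and Lemma 6.1. For (2), fix a large $\mathcal W'$ and put $\mathscr A=\mathcal O(\Omega_{\mathbb C_p}\times\mathcal W')$.

**Step 1: the test function.** Over $\mathscr A$ we have universal characters $x_{i,\tau}$ and $\hat\chi_\tau$ of $\mathbb Z_p^\times$. Put
$$\mathbf j_0(a)=\hat\chi_0(a)\,x_{n,0}(a)^{-1}a^{-1},\qquad \mathbf j_\tau=\hat\chi_\tau\quad(\tau\ne\tau_0).$$
Choose $h_0\ge1$ so that all these characters extend analytically to the disc $|a-1|\le|p^{h_0}|$. At a point of $\Sigma$ we then have $e_\tau\le h_0$, and the extension of $\hat\chi_\tau$ is $a^{\ell_\tau}$.

Put $h=h_0+k_0+1$. Choose $\beta\ge h$ so large that Proposition 2.4 and Theorem 5.1(2) apply. Require also that on $u'\mathbb B_\beta$, the functions occurring in (2.1) and the coefficients of the $l_\tau$ are congruent modulo $p^{h_0}$ to their values at $u'$.

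Replacing the exponents in (2.1) by universal characters then defines $\mathbf v\in\mathcal O(u'\mathbb B_\beta)\hat\otimes\mathscr A$. For $b\in\mathbb B_\beta$ and $z\in p^{\beta-h}(\mathbb Z_p^\times\times\mathbb Z_p^{n-1})$, set
$$\delta(b,z)=\mathbf v(u'b)\prod_\tau\mathbf j_\tau\big(l_\tau(u'b,\,p^{h-\beta}z)\big),$$
and extend by zero to $z\in\mathbb Z_p^n$. This is analytic on the cosets of $p^{\beta-k_0-1}\mathbb Z_p^n$. By Lemma 2.2, its specialisation at a point of $\Sigma$ is
$$p^{(h-\beta)j_0}f(z)\sum_Jz^J(\Delta_Jv_x)(u'b),\tag{6.1}$$
with $f$ as in Proposition 2.4.

**Step 2: the discs.** Take $R$ and $\Phi$ from Proposition 4.2, and $\mathcal M$ from Theorem 5.1. By Proposition 4.2(3) and compactness of $D^n$, we can shrink $R$ around the canonical frames so that $(\Phi(r,q)u')\circ u'\in\mathcal M$ on $R\times D^n$. Shrink it further so that $\nu(R)$ consists of frames $[t,z]$ with $|z_\tau-1|<|p^{h_0}|$.

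The formula $[t,z]\mapsto\hat\chi(t)\hat\chi(z)$ then defines an $\mathscr A$-valued analytic function $\mathbf c$ on $R$. By (3.1), it specialises to $\varpi^{-\ell}[\chi]$ on $\Sigma$.

Take $s\colon Y'\to R$ from Lemma 4.3. Let $\omega_s$ be the trivialisation of $\mathcal K$ given by this frame, and put
$$\Xi\colon Y'\times D^n\to\mathcal M,\qquad \Xi(y,q)=\big(\Phi(s(y),q)\,u'\big)\circ u' .$$

**Step 3: the supports.** Translation by $u'$ or $\mathrm n(c)$ does not change $\mathbf t_1,\dots,\mathbf t_n$. So the preimage of $Z_\beta$ under the map $y\mapsto y\,\mathrm n(c)u'$ on $Y_m$ is $Z'_m$. By Proposition 4.2(4), its preimage under $\Xi$ is $Z'_m\times D^n$.

Choose compact neighbourhoods $Z''\subset Y''\subset Y'$ of $Z'_m$, with $Z''$ in the interior of $Y''$. Consider the image in $X_\beta$ of $(Y''\setminus\mathrm{int}\,Z'')\times D^n$ under $\Xi$, and the images of $Y_m\setminus\mathrm{int}\,Z''$ under the finitely many translations above. These are compact and disjoint from $Z_\beta$. Choose a closed neighbourhood $\mathcal Z$ of $Z_\beta$ which avoids them, and replace $Y'$ by the interior of $Y''$. Theorem 5.1 provides $\boldsymbol\eta$, and $\Xi^*\boldsymbol\eta$ has support in $Z''\times D^n$.

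**Step 4: the integral.** By Tate acyclicity for the fibres $D^n$, we may regard $\Xi^*\boldsymbol\eta$ as a class in
$$H^{n-1}_{Z''}\big(Y',\ \mathcal O\,\hat\otimes\,\mathcal O(D^n)\,\hat\otimes\,\mathbf D_\beta\big).$$
Pair it with $\delta$, using §4.4 in the variable $z$ and the duality defining $\mathbf D_\beta$ in the variable $b$. Then multiply by $s^*\mathbf c\cdot\omega_s$. Excision and the trace give
$$H^{n-1}_{Z''}(Y',\mathcal K\hat\otimes\mathscr A)\to H^{n-1}(Y_m,\mathcal K\hat\otimes\mathscr A)=H^{n-1}(Y_m,\mathcal K)\otimes\mathscr A\xrightarrow{\ \int_Y\ }\mathscr A .$$
The equality holds because the Čech complex of $\mathcal K$ on the proper space $Y_m$ has finite-dimensional cohomology. We obtain
$$\Lambda=\int_Y\langle\Xi^*\boldsymbol\eta,\delta\rangle\,s^*\mathbf c\cdot\omega_s\ \in\ \mathscr A .$$

**Step 5: the specialisations.** Fix a point $(x,\hat\chi)$ of $\Sigma$ in $\Omega\times\mathcal W'$. For a section $\varphi$ of $\mathcal V_x$ and $v\in V_x$, pairing $\Xi^*\varphi$ with the function $b\mapsto v(u'b)$ gives
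$$\varphi(u'^{-1}v)\big(\Xi(y,q)\big)=\varphi(v)\big(\Phi(s(y),q)\,u'\big).$$
Insert the Fourier expansion of $f$ in (6.1). It involves only $c\in p^{h-e_0}\mathbb Z_p^n\subset p^{k_0+1}\mathbb Z_p^n$. By (4.2) and Proposition 4.2(1) and (2), the specialised pairing is
$$\varphi\longmapsto(\epsilon p^h)^{j_0}\sum_c\hat f(c)\;s^*\vartheta_j\big(\mathrm n(c)u'\varphi\big).$$
This depends only on the germs of $\varphi$ along the sections $q=\zeta^c$. It is an identity of sheaf maps, so it also holds on cohomology with support.

Apply it to the class in $H^{n-1}_{\mathcal Z}(X_\beta,\mathcal V_x)$ lifting $\eta_{x,\beta}$. By Step 3, each term on the right is the restriction of a class on all of $Y_m$ with support in $Z''$. Lemma 3.1 therefore gives
$$\Lambda(x,\hat\chi)=C_H\,\varpi^{-\ell}(\epsilon p^h)^{j_0}\sum_c\hat f(c)\,\mathscr P_\chi\big(\Delta^{[j]}\phi_{x,\infty}\otimes\phi_x^p\otimes\mathrm n(c)u'\psi_{x,\beta}\big).$$
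Proposition 2.4 evaluates this sum. The dependence on $h$ is through the $h$-th power of
$$p^{j_0}\chi_0(p)/\theta_0=\hat\chi(\mathbf p)\,\alpha^\circ_{n-1,0}/\alpha^\circ_{n,0},$$
which is the value of a unit $\mathbf b\in\mathscr A^\times$. The parity of $x_{n,0}$ is constant on $\Omega$. Hence there is a constant $C\ne0$, independent of the point, such that
$$\Lambda(x,\hat\chi)=C\,\mathbf b(x,\hat\chi)^h\,\mathrm{sgn}(\chi)\,\varpi^{-\ell}\,I(\phi_x,\chi).$$

**Step 6: gluing and descent.** The function $C^{-1}\mathbf b^{-h}\mathbf u\Lambda$ takes the values $\varpi(\chi)I(\phi_x,\chi)$ on $\Sigma$. By Lemma 6.1, these functions glue as $\mathcal W'$ grows, giving a function $\mathscr L_p$ on $(\Omega\times\mathcal W)_{\mathbb C_p}$.

Enlarge $L$ to contain $L_0$. The classes $\mathrm{cl}(\phi_x^p\otimes\phi_{x,p})$ are averages of the $\eta_{x,1}$, so they are all defined over $L$. By Proposition 3.2, $\mathscr L_p$ agrees on $\Sigma$ with each of its Galois conjugates over $L$. It is therefore invariant, and by Ax–Sen–Tate it lies in $\mathcal O(\Omega\times\mathcal W)=\mathscr D^{\rm la}(\Gamma,\mathscr O_\Omega)$. ∎
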